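\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\J}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\ve}{\varepsilon}

\title[A short proof of Sun's congruences]{A short proof of Sun's congruences
for central binomial coefficients and Catalan numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11B65; Secondary 05A10, 11A07, 11B39}

\begin{document}

\begin{abstract}
For an odd prime power $p^a$ and an integer $m$ prime to $p$, Z.-W. Sun
evaluated $\sum_{k=0}^{p^a-1}\binom{2k}{k+d}/m^k$ modulo $p^2$ for $d=0,1$ in
terms of a Lucas quotient. We give a short, self-contained proof of his
theorem in full. It consists in squaring two congruences modulo $p$. The first
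square evaluates the sum term by term, and the second one produces the Lucas
quotient. All exponents $a$ and all such $m$, including $m\equiv4\pmod p$, are
treated at once.
\end{abstract}

\maketitle

\section{Introduction}

For $k\in\N=\{0,1,2,\ldots\}$, the $k$th Catalan number is
\[
C_k=\binom{2k}k-\binom{2k}{k+1}.
\]
We write $(-)$ for the Jacobi symbol, with $(\frac n1)=1$ for every $n\in\Z$.

Fix an odd prime $p$, an integer $a\ge1$ and an integer $m$ with $p\nmid m$.
In 2006 H.~Pan and Z.-W.~Sun \cite{PS} evaluated $\sum_{k=0}^{p-1}C_k$ and
related sums modulo $p$. Sun and R.~Tauraso \cite{ST1} then showed that
\begin{equation}\label{modp}
\sum_{k=0}^{p^a-1}\frac{\binom{2k}k}{m^k}\equiv\J{m(m-4)}{p^a}\pmod p,
\end{equation}
and for $m=1$ they obtained in \cite{ST2} the sharper congruence
\begin{equation}
\sum_{k=0}^{p^a-1}\binom{2k}k\equiv\J{p^a}3\pmod{p^2}.
\end{equation}

For general $m$, lifting \eqref{modp} to the modulus $p^2$ requires a
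correction term. It comes from a Lucas sequence $u_n=u_n(A,B)$, that is, from
the solution of
\[
u_{n+1}=Au_n-Bu_{n-1}\quad(n\ge1)\qquad\text{with } u_0=0,\ u_1=1.
\]
The following is the main theorem of \cite{S10}.

\begin{theorem}[Sun {\cite[Theorem 1.1]{S10}}]\label{main}
Suppose that $p$ is an odd prime and that $a,m\in\Z$ satisfy $a\ge1$ and
$p\nmid m$. Put $\Delta=m(m-4)$ and
\[
W=\J{\Delta}{p^a}+\J{\Delta}{p^{a-1}}u_{p-(\frac{\Delta}p)}(m-2,1).
\]
Then
\begin{align}
\sum_{k=0}^{p^a-1}\frac{\binom{2k}k}{m^k}&\equiv W\pmod{p^2},\label{A}\\
\sum_{k=0}^{p^a-1}\frac{\binom{2k}{k+1}}{m^k}
 &\equiv1-m^{p-1}+\Bigl(\frac m2-1\Bigr)(W-1)\pmod{p^2},\label{B}\\
\sum_{k=1}^{p^a-1}\frac{\binom{2k+1}k}{m^k}
 &\equiv1-m^{p-1}+\frac m2(W-1)\pmod{p^2},\label{C}\\
\sum_{k=1}^{p^a-1}\frac{C_k}{m^k}
 &\equiv m^{p-1}-1-\frac{m-4}2(W-1)\pmod{p^2}.\label{D}
\end{align}
\end{theorem}

With $q=p^a$, the proof of \eqref{A} in \cite{S10} has two stages. The first
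starts from a combinatorial identity \cite[Theorem 2.1]{ST1} and reaches
\cite[Lemma 2.2]{S10}, which is a rescaled form of
\begin{equation}\label{mid}
\sum_{k=0}^{q-1}\frac{\binom{2k}k}{m^k}
\equiv2u_q\Bigl(1,\frac1m\Bigr)-u_{2q}\Bigl(1,\frac1m\Bigr)\pmod{p^2}.
\end{equation}
The second and longer stage \cite[Lemmas 2.3 and 2.4]{S10} converts this into
\eqref{A}. It uses J\"anichen's congruence for power sums and a series of
congruences for two Lucas sequences and their companions, and it treats the
cases $\Delta=0$ and $p\mid\Delta$ separately. Sun's later generalization
\cite{S16} relies on the same identity and on these lemmas.

Another route through the first stage is due to F.~Beukers
\cite[Section 2]{B}. By a $p$-adic expansion and a degree argument he proved
that
\[
\sum_{k=0}^{p-1}\binom{2k}kx^k\equiv\sqrt{\frac{1-4x^\sigma}{1-4x}}\pmod{p^2},
\quad\text{where } x=\frac t{(1+t)^2},\ x^\sigma=\frac{t^p}{(1+t^p)^2}.
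\]
This is a power series form of \eqref{mid} for $a=1$. To deduce
Theorem~\ref{main} from it, one still has to pass to prime powers and carry out
the second stage.

In this paper each stage is reduced to the expansion of a single square. The
first square gives
\[
\binom{2k}k\equiv2\binom{2k-q}k-\binom{2k-2q}k\pmod{p^2}\qquad(0\le k<q),
\]
which is \eqref{mid} \emph{term by term}. Thus we need neither the identity
from \cite{ST1} nor the generating function of $\binom{2k}k$. The second
square, expanded in \eqref{square} below, splits the right-hand side of
\eqref{mid} into the two summands of $W$. No companion sequence occurs. Since
we never divide by $\sqrt\Delta$, the primes dividing $\Delta$ need no separate
argument. The only prerequisites are the binomial theorem, the Fermat--Euler
theorem and Euler's criterion.

\begin{remark}
The three lemmas of Section 2 are forms of standard facts, and we prove them
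for completeness. What we have not found elsewhere is the termwise proof of
\eqref{mid} and the passage from \eqref{mid} to \eqref{A} through
\eqref{square}. Modulo $p$ the first of these has precedents. V.~J.~W.~Guo and
J.~Zeng \cite{GZ} used an analogue of
$\binom{2k}k\equiv(-1)^k\binom{q-1-k}k\pmod p$ for Gaussian binomial
coefficients. S.~Mattarei and Tauraso \cite[Section 3]{MT} showed that
$\sum_{k<q}\binom{2k}kx^k$ is congruent modulo $p$ to both $u_q(1,x)$ and
$u_{2q}(1,x)$. Our elements $z$ and $t$ below correspond to the classical
substitutions $x=z(1-z)$ and $x=t/(1+t)^2$, which are used in \cite{MT} and
\cite{B} respectively.
\end{remark}

The next section contains the lemmas, followed by the proof of
Theorem~\ref{main}.

\section{Proof of Theorem 1.1}

Let $p,a,m,\Delta$ be as in Theorem~\ref{main}, and write $q=p^a$ and
$u_n=u_n(m-2,1)$. For any $n\in\Z$, the number $\binom nk$ is the coefficient
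of $x^k$ in $(1+x)^n\in\Z[[x]]$.

\begin{lemma}\label{L1}
If $n\in\Z$ and $0\le k<q$, then
\begin{equation}
\binom nk\equiv2\binom{n-q}k-\binom{n-2q}k\pmod{p^2}.
\end{equation}
\end{lemma}

\begin{proof}
As $(1+x)^q-1$ lies in the ideal $(p,x^q)$ of $\Z[[x]]$, the series
$(1+x)^{n-2q}\bigl((1+x)^q-1\bigr)^2$ lies in $(p^2,x^q)$. Take its
coefficient of $x^k$.
\end{proof}

Let $\Z_p$ be the ring of $p$-adic integers. We shall compute in the ring
\[
R=\Z_p[z]/(z^2-z+1/m).
\]
Each element of $R$ is uniquely of the form $r+sz$ with $r,s\in\Z_p$, and we
set $L(r+sz)=s$. The map $L$ is $\Z_p$-linear, so it preserves congruences
modulo $p$ and modulo $p^2$. Since $z(1-z)=1/m$, the elements $z$, $1-z$ and
$t=z/(1-z)$ are units, and
\begin{equation}\label{rel}
t=mz^2=mz-1,\qquad t^{-1}=m(1-z)-1,\qquad(2z-1)^2=\frac{\Delta}{m^2}.
\end{equation}

\begin{lemma}\label{L2}
For $n\in\N$ and $e\in\{0,\pm1\}$ we have
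\begin{equation}
L(z^n)=\sum_{0\le k<n}\frac{\binom{2k-n}k}{m^k}
\qquad\text{and}\qquad L(t^{en})=emu_n.
\end{equation}
\end{lemma}

\begin{proof}
The sum equals $\sum_{0\le k<n}\binom{n-1-k}k(-1/m)^k$. By Pascal's rule it
satisfies the recurrence $f_{n+1}=f_n-f_{n-1}/m$, and so does $L(z^n)$. Both
sequences begin with $0,1$, so both equal $u_n(1,1/m)$.

By \eqref{rel} we have $t+t^{-1}=m-2$. Hence $L(t^{\pm n})$ satisfies the
recurrence defining $u_n$, and it begins with $0,\pm m$. Finally, $L(1)=0$
covers $e=0$.
\end{proof}

\begin{lemma}\label{L3}
Let $b\in\N$, $e=(\frac{\Delta}{p^b})$ and $c=\frac12\bigl(1+e(2z-1)\bigr)$.
Then $c$ is a unit of $R$ with $c^{-1}-1=t^{-e}$, and
\begin{equation}
z^{p^b}\equiv c\pmod p,\qquad t^{p^b}\equiv t^e\pmod p.
\end{equation}
\end{lemma}

\begin{proof}
For $e=1,0,-1$ we have $c=z,\frac12,1-z$ respectively, which gives the first
claim. By \eqref{rel} and Euler's criterion,
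$(2z-1)^p\equiv(\frac{\Delta}p)(2z-1)\pmod p$. Iterating, we get
\[
2z^{p^b}-1\equiv(2z-1)^{p^b}\equiv e(2z-1)=2c-1\pmod p.
\]
Thus $z^{p^b}\equiv c$, and then
$t^{-p^b}=(z^{-1}-1)^{p^b}\equiv c^{-1}-1=t^{-e}\pmod p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote the sum in \eqref{A} by $S$. Apply Lemma~\ref{L1} with $n=2k$ to each
of its terms. Since $\binom{2k-2q}k=0$ for $q\le k<2q$, Lemma~\ref{L2} gives
\begin{equation}\label{first}
S\equiv L(2z^q-z^{2q})\pmod{p^2}.
\end{equation}

Put $\ve=(\frac{\Delta}p)$ and $\eta=(\frac{\Delta}{p^{a-1}})$, so that
$\ve\eta=(\frac{\Delta}q)$, and let $c$ be as in Lemma~\ref{L3} with $b=a$.
Then $(z^q-c)^2\equiv0\pmod{p^2}$. Using $z^2=t/m$, we find that
\begin{equation}\label{square}
\begin{aligned}
2z^q-z^{2q}&=c+(c^{-1}-1)z^{2q}-c^{-1}(z^q-c)^2\\
&\equiv c+m^{-q}\,t^{q-\ve\eta}\pmod{p^2}.
\end{aligned}
\end{equation}
Lemma~\ref{L3} also gives $t^{p^{a-1}}\equiv t^\eta\pmod p$, and taking $p$th
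powers yields $t^q\equiv t^{\eta p}\pmod{p^2}$. Since $L(c)=\ve\eta$, it
follows from \eqref{first}, \eqref{square} and Lemma~\ref{L2} that
\[
S\equiv L\bigl(c+m^{-q}\,t^{\eta(p-\ve)}\bigr)
=\ve\eta+m^{1-q}\,\eta\,u_{p-\ve}\pmod{p^2}.
\]
The factor $m^{1-q}\equiv1\pmod p$ may be dropped, because
$mu_{p-\ve}=L(t^{p-\ve})\equiv L(1)=0\pmod p$ by Lemma~\ref{L3} with $b=1$.
This proves \eqref{A}.

The other three congruences follow by a shift of the summation index, as in
\cite{S10}. From $\binom{2k+1}k=\frac12\binom{2k+2}{k+1}$ we obtain
\begin{equation}\label{shift}
1+\sum_{k=1}^{q-1}\frac{\binom{2k+1}k}{m^k}
=\frac m2(S-1)+m^{1-q}\binom{2q-1}{q-1}.
\end{equation}
By Lemma~\ref{L1},
\[
\binom{2q-1}{q-1}\equiv2\binom{q-1}{q-1}-\binom{-1}{q-1}=1\pmod{p^2}.
\]
Moreover $m^{1-q}\equiv m^{1-p}\equiv2-m^{p-1}\pmod{p^2}$, since
$p(p-1)\mid q-p$ and $p^2\mid(m^{p-1}-1)^2$. So \eqref{shift} and \eqref{A}
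give \eqref{C}. Finally, \eqref{B} and \eqref{D} follow from \eqref{A} and
\eqref{C}, because $\binom01=0$ and
\[
\binom{2k}{k+1}=\binom{2k+1}k-\binom{2k}k,\qquad
C_k=2\binom{2k}k-\binom{2k+1}k.\qedhere
\]
\end{proof}

\end{document}
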